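\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ha}{{}^{\mu}\!H}
\newcommand{\Ht}{{}^{\tau}\!H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gf}{\mathfrak f}
\newcommand{\go}{\mathfrak o}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The $\mu$-ordinary Hasse invariant as a product of determinants}
\author{Claude}
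\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G35; Secondary 11F33, 14L05}
\keywords{Hasse invariant, unitary Shimura varieties, $\mu$-ordinary locus}

\begin{abstract}
We give a short proof of the theorem of Goldring and Nicole that a unitary Shimura variety carries a $\mu$-ordinary Hasse invariant at every prime of good reduction. Each factor of our invariant is the determinant of one block matrix, built from Frobenius, Verschiebung and the identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $sh$ be the reduction of a Shimura variety of PEL type at a good prime of residue characteristic $p$. The determinant of Verschiebung on the Hodge bundle of $sh$ is the classical Hasse invariant. It owes its role in the theory of congruences to four facts: it is invertible exactly at the ordinary points, it does not depend on the level away from $p$, it extends over the boundary, and some power of it comes from characteristic zero.

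On a unitary Shimura variety, Verschiebung moves cyclically through summands of the Hodge bundle whose ranks may differ. When they do, its determinant is zero. Goldring and Nicole \cite{GN} found a substitute with the same four properties, in which the $\mu$-ordinary locus takes the place of the ordinary locus. They divide an exterior power of an iterate of the crystalline Frobenius by a power of $p$. Most of their work goes into showing that the quotient defines a section of a line bundle on $sh$. This step uses the Hodge--Newton decomposition, Moonen's results on $\mu$-ordinary crystals, the density of the $\mu$-ordinary locus and crystalline Dieudonn\'e theory in families.

The idea of this note is to avoid forming the iterate. We write one linear equation for each step of the cycle: $x_i=\bV x_{i-1}$ where Verschiebung has large enough rank, and $\bF x_i=x_{i-1}$ where it does not. The resulting system is square, and we take its determinant. This is a section of a line bundle by definition. At a geometric point, Gaussian elimination over the Witt vectors shows that the determinant has carried out the required division by $p$.

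Several other constructions have appeared since \cite{GN}. Koskivirta and Wedhorn \cite{KW} treat all Shimura varieties of Hodge type, using the stack of $G$-zips and the identification of its open stratum with the $\mu$-ordinary locus. Boxer \cite{Box} and Goldring--Koskivirta \cite{GK} treat all Ekedahl--Oort strata, and Nath \cite{Nath} defines partial invariants for general reductive groups. Hernandez \cite{Her} gives a local version of the crystalline construction.

The closest earlier work, and the simplest construction known to us, is that of Bijakowski and Hernandez \cite{BH}; see \cite[\S1.2]{Bij} for the unramified case. The idea of staying in characteristic $p$ and using $\bF$ in place of a division by $p$ is theirs. They introduce operators on the exterior powers of de Rham cohomology, which act as $\bV$ on some factors of a wedge and as a partial inverse of $\bF$ on the others. These operators must be shown to be well defined and compared with the divided Verschiebung, and they are then composed around the cycle. Here there are no such operators to construct. In families we use only $\bF$, $\bV$ and determinants.

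We also borrow the following. Writing the determinant of a product as the determinant of a larger block matrix is a classical device, and determinants of this shape occur as Schofield's semi-invariants of quivers \cite{Sch}. The last step in locating the zeros, which reads off a slope from nilpotence modulo $p$, is that of \cite[Th.~4.1]{GN}. The arguments for extending and lifting the section are the standard ones, as in \cite{Gol}. All of these are written out below.

\subsection{Main result}

Let $(B,V,*,\langle\,,\rangle,\tilde h)$ be a Kottwitz datum \cite[\S5]{Kot} in which the center $F$ of the simple $\mathbf Q$-algebra $B$ is a CM field, with maximal totally real subfield $F^+$. Let $\mathbf G$ be its group of unitary similitudes and $E$ its reflex field. Fix a prime $p$ of good reduction for the datum; in particular $p$ is unramified in $F$. Fix also a neat compact open subgroup $\mathcal K^{(p)}\subset\mathbf G(\mathbf A_f^p)$ and a prime $\gp$ of $E$ dividing $p$. We write $Sh$ for Kottwitz's model over $\cO_E\otimes\mathbf Z_{(p)}$ at this level, $sh$ for its fiber over $k_{\gp}=\cO_E/\gp$, and $\omega$ for the determinant of the Hodge bundle. Put
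\begin{equation}\label{eq m}
m=\lcm\{\,\#(\cO_F/\mathfrak q)-1 \;:\; \mathfrak q\text{ a prime of $F$ above }p\,\}.
\end{equation}

\begin{thm}[{\cite[Th.~1.1]{GN}}]\label{th main}
There is a section $\Ha\in H^0(sh,\omega^m)$ such that:
\begin{enumerate}
\item[($\mu$-Ha1)] $\Ha$ is non-zero at a point if and only if the point is $\mu$-ordinary in the sense of \cite{RR} and \cite{Wed};
\item[($\mu$-Ha2)] as $\mathcal K^{(p)}$ varies, the sections $\Ha$ correspond under pullback;
\item[($\mu$-Ha3)] $\Ha$ is the restriction of a section of $\omega^m$ on the minimal compactification $sh^{\min}$;
\item[($\mu$-Ha4)] some power of $\Ha$ is the reduction of a section in characteristic zero.
\end{enumerate}
\end{thm}

\begin{rmk}
The weight \eqref{eq m} is the one obtained in \cite[Def.~3.5]{GN}. The two consequences drawn there, that the non-vanishing locus in $sh^{\min}$ is affine and that Galois representations can be attached to holomorphic limits of discrete series, use only the statement of Th.~\ref{th main}. We therefore do not compare our section with the earlier ones.
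\end{rmk}

\section{Preliminaries on Frobenius, Verschiebung and Newton polygons}\label{sec prelim}

Let $k$ be an algebraic closure of $k_{\gp}$ and let $\cT=\Hom(\cO_F,k)$ be the set of ring homomorphisms. The Frobenius $\sigma$ of $k$ permutes $\cT$. The orbit $\go_\tau$ of $\tau$ has cardinality $e_\tau$ equal to the residue degree of the prime $\ker\tau$. Thus $m=\lcm_\tau(p^{e_\tau}-1)$.

Let $\mathcal A\to sh$ represent the universal isogeny class, and let $A$ be its pullback to an $sh_k$-scheme $S$. Since $\cO_F\otimes k=\prod_{\tau\in\cT}k$, every $\cO_S$-module with an action of $\cO_F$ is the sum of its $\tau$-parts. The $\tau$-part of $H^1_{dR}(A/S)$ is a vector bundle of rank $N=\dim_FV$. The $\tau$-part $\Omega_\tau$ of the Hodge bundle $\Omega\subset H^1_{dR}(A/S)$ has constant rank $\gf(\tau)$, by Kottwitz's determinant condition. With $\omega_\tau=\det\Omega_\tau$ we have
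\begin{equation}\label{eq omega}
\omega\cong\bigotimes_{\tau\in\cT}\omega_\tau .
\end{equation}
We decompose only under $\cO_F$ and do not use idempotents of $B$.

Fix $\tau$, and abbreviate $e=e_\tau$ and $f=\gf(\tau)$. For $0\le i\le e$, let
\[
\Omega_i\subset\cH_i=H^1_{dR}(A^{(p^i)}/S)_\tau
\]
be the $\tau$-parts of the Hodge bundle and of the de Rham cohomology of the $i$-th Frobenius twist of $A$. Then $\cH_i$ has rank $N$, and $\Omega_i=(\Omega_{\sigma^{-i}\tau})^{(p^i)}$ has rank $f_i=\gf(\sigma^{-i}\tau)$. In particular
\begin{equation}\label{eq ends}
f_0=f_e=f,\qquad \det\Omega_0=\omega_\tau,\qquad \det\Omega_e=\omega_\tau^{p^e}.
\end{equation}
The Frobenius and Verschiebung isogenies induce $\cO_S$-linear maps $\bF$ and $\bV$. For $1\le i\le e$ they form the standard exact sequence
\begin{equation}\label{eq exact}
0\longrightarrow\Omega_i\longrightarrow\cH_i\overset{\bF}{\longrightarrow}\cH_{i-1}\overset{\bV}{\longrightarrow}\Omega_i\longrightarrow0
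\end{equation}
(see \cite{Oda}, or \cite[\S1.1]{Bij} for this formulation). Its two outer terms are equal, so taking determinants gives a canonical isomorphism
\begin{equation}\label{eq det}
\det\cH_{i-1}\cong\det\cH_i .
\end{equation}

Now let $S$ be the spectrum of an algebraically closed field, with ring of Witt vectors $W$ and $p$-adic valuation $v$. We refer to $A$ as a geometric point of $sh_k$. The $W$-module $M_i=H^1_{\rm crys}(A^{(p^i)}/W)_\tau$ is free and reduces to $\cH_i$ modulo $p$. The maps in \eqref{eq exact} are the reductions of $W$-linear maps $\bF\colon M_i\to M_{i-1}$ and $\bV\colon M_{i-1}\to M_i$ with $\bF\bV=p$ and $\bV\bF=p$. The elementary divisors of these two maps are therefore $1$ or $p$, and \eqref{eq exact} counts them:
\begin{equation}\label{eq divisors}
p\text{ occurs $f_i$ times for }\bF,\qquad p\text{ occurs $N-f_i$ times for }\bV .
\end{equation}

Since $\sigma^e\tau=\tau$, we have $M_e=W\otimes_{\sigma^e,W}M_0$. Define a $\sigma^{-e}$-linear endomorphism $\varphi$ of $M_0$ by $\bV^ex=1\otimes\varphi(x)$. It is the $e$-th power of the usual semilinear Verschiebung of the Dieudonn\'e module of $A$, restricted to the $\tau$-part. Let $\NP_\tau\colon[0,N]\to\mathbf R$ be the Newton polygon of $\varphi$. This is the convex function, affine between consecutive integers, whose value at an integer $t$ is the sum of the $t$ smallest slopes. It depends only on $\go_\tau$, since Verschiebung gives semilinear isogenies between the parts indexed by $\go_\tau$. We use two basic facts about an injective $\sigma^{-e}$-linear endomorphism of a finite free $W$-module \cite[\S1.3]{Katz}.
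\begin{enumerate}
\item[(S1)] The smallest slope of its $t$-th exterior power is the sum of its $t$ smallest slopes.
\item[(S2)] Its smallest slope is $\ge0$, and is $>0$ if and only if the endomorphism is nilpotent modulo $p$.
\end{enumerate}

Finally, put
\begin{equation}\label{eq ord}
\ord_\tau(t)=\sum_{\tau'\in\go_\tau}\max\big(t-\gf(\tau'),0\big)=\sum_{i=1}^{e}\max(t-f_i,0).
\end{equation}
In \cite{RR} and \cite{Wed}, the $\mu$-ordinary points are those whose Newton point equals the Galois average $\bar\mu$ of the dominant Hodge cocharacter $\mu$. For our group this definition reads
\begin{equation}\label{eq mu ord}
A\text{ is $\mu$-ordinary}\iff \NP_\tau=\ord_\tau\ \text{ for all }\tau\in\cT
\end{equation}
(cf.\ \cite[\S\S2.2--2.3]{Wed} and \cite[1.2.5]{Moo}). Indeed, $\mathbf G$ is geometrically a product of $\mathbf G_m$ and general linear groups. A dominant rational cocharacter is determined by the non-decreasing lists of its weights on the $\tau$-parts. These lists are additive in the cocharacter, and Galois permutes them as it permutes the $\tau$. So the list of $\bar\mu$ at $\tau$ is the average over $\tau'\in\go_\tau$ of the lists with $N-\gf(\tau')$ zeros and $\gf(\tau')$ ones. The list of the Newton point consists of the slopes of the $e$-th power of Frobenius, divided by $e$. Passing from Frobenius to Verschiebung replaces each weight $\lambda$ by $1-\lambda$, which gives \eqref{eq mu ord}.

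\section{The Hasse invariants as determinants}\label{sec construction}

Take $S=sh_k$, fix $\tau$, and keep the notation of \S\ref{sec prelim}. Let
\[
J=\{\,i \;:\; 1\le i\le e-1,\ f_i<f\,\}
\]
be the set of steps at which $\bV$ has rank less than $f$. Put $\cH_i'=\cH_{i-1}$ if $i\in J$, and $\cH_i'=\cH_i$ otherwise. Define a map between vector bundles of the same rank,
\begin{equation}\label{eq theta}
\begin{aligned}
\Theta_\tau\colon\ \Omega_0\oplus\cH_1\oplus\cdots\oplus\cH_{e-1}&\longrightarrow\Omega_e\oplus\cH_1'\oplus\cdots\oplus\cH_{e-1}',\\
(x_0,x_1,\dots,x_{e-1})&\longmapsto(\bV x_{e-1},y_1,\dots,y_{e-1}),
\end{aligned}
\end{equation}
by
\begin{equation}\label{eq y}
y_i=\begin{cases}x_i-\bV x_{i-1}&\text{if }i\notin J,\\ \bF x_i-x_{i-1}&\text{if }i\in J.\end{cases}
\end{equation}
By \eqref{eq det} we have $\det\cH_i'\cong\det\cH_i$ for every $i$. After these factors are cancelled, $\det\Theta_\tau$ is a map $\det\Omega_0\to\det\Omega_e$. By \eqref{eq ends} it is a section of $\omega_\tau^{p^e-1}$.

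\begin{dfn}\label{def hasse}
We set
\[
\Ht=\det\Theta_\tau\in H^0\big(sh_k,\omega_\tau^{p^{e_\tau}-1}\big),
\qquad
\Ha=\prod_{\tau\in\cT}(\Ht)^{m/(p^{e_\tau}-1)}\in H^0(sh_k,\omega^m).
\]
\end{dfn}

The isomorphism \eqref{eq omega} depends, by a sign, on an ordering of $\cT$. The sign does not affect $\Ha$, because $p-1$ divides $m$.

\begin{rmk}
Suppose that $F^+=\mathbf Q$, that $p$ is inert in $F$ and that the signature is $(a,b)$ with $a<b$. The maps $\Theta_\tau$ for the smaller and the larger summand of $\Omega$ are
\[
\begin{pmatrix}0&\bV\\-\bV&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&\bV\\-1&\bF\end{pmatrix}.
\]
The first has determinant $\det(\bV^2|\Omega_\tau)$, which is the elementary construction of \cite[App.~B]{GN}. On the larger summand $\det(\bV^2|\Omega_\tau)$ is zero, and the second matrix takes its place.
\end{rmk}

\begin{lem}\label{lem functorial}
The section $\Ha$ is compatible with base change and with $\cO_F$-linear prime-to-$p$ quasi-isogenies. It belongs to $H^0(sh,\omega^m)$.
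\end{lem}

\begin{proof}
The first assertion holds for the sequences \eqref{eq exact}, and $\Ha$ is built from these alone. For the second, let $\gamma\in\Gal(k/k_{\gp})$. The twists $\mathcal A^{(p^i)}$, their $\cO_F$-actions, and the maps $\bF$ and $\bV$ are defined over $sh$. Hence $\gamma$ carries the sequences \eqref{eq exact} for $\tau$ to those for $\gamma\tau$. In particular $\tau$ and $\gamma\tau$ have the same $e$, $f_i$ and $J$, and $\gamma$ carries $\Ht$ to ${}^{\gamma\tau}\!H$. So $\Ha$ is a Galois-invariant element of $H^0(sh_k,\omega^m)=H^0(sh,\omega^m)\otimes_{k_{\gp}}k$.
\end{proof}

\section{The non-vanishing loci of the determinants}\label{sec locus}

We compute $\det\Theta_\tau$ by elimination, in the following form.

\begin{lem}\label{lem elimination}
Let $L_0,\dots,L_e$ be finite free modules over a commutative ring, where $L_0$ and $L_e$ have the same rank and are equipped with bases. Let $U_i\colon L_{i-1}\to L_i$ be linear maps. Then the map
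\[
(x_0,\dots,x_{e-1})\longmapsto(U_ex_{e-1},\ x_1-U_1x_0,\ \dots,\ x_{e-1}-U_{e-1}x_{e-2})
\]
from $L_0\oplus L_1\oplus\cdots\oplus L_{e-1}$ to $L_e\oplus L_1\oplus\cdots\oplus L_{e-1}$ has determinant $\det(U_e\cdots U_1)$.
\end{lem}

\begin{proof}
The substitution $z_0=x_0$, $z_i=x_i-U_ix_{i-1}$ has determinant $1$. It turns the map into $(z_0,\dots,z_{e-1})\mapsto(U_e\cdots U_1z_0+w,z_1,\dots,z_{e-1})$, where $w$ depends only on $z_1,\dots,z_{e-1}$. This map is block triangular.
\end{proof}

Let $A$ be a geometric point of $sh_k$. Choose a basis $\epsilon_1,\dots,\epsilon_N$ of $M_0$ whose first $f$ members lift a basis of $\Omega_0$. Give $M_e$ the basis $1\otimes\epsilon_j$; its first $f$ members lift a basis of $\Omega_e$. Let $\Delta\in W$ be the upper left $f\times f$ minor of the matrix of $\bV^e\colon M_0\to M_e$, and put
\[
c=\ord_\tau(f)=\sum_{i\in J}(f-f_i).
\]

\begin{lem}\label{lem minor}
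One has $v(\Delta)\ge c$, with equality if and only if $\Ht(A)\neq0$.
\end{lem}

\begin{proof}
Let $L_0\subset M_0$ and $L_e\subset M_e$ be the spans of the first $f$ basis vectors, and let $\pr\colon M_e\to L_e$ be the coordinate projection. In \eqref{eq theta} and \eqref{eq y}, replace $\Omega_0$, $\Omega_e$, $\cH_i$ by $L_0$, $L_e$, $M_i$, and replace $\bV x_{e-1}$ by $\pr(\bV x_{e-1})$. We obtain a $W$-linear map $\widetilde\Theta$. It lifts $\Theta_\tau$, because $\bV\cH_{e-1}=\Omega_e$ and $\pr$ reduces to the identity on $\Omega_e$.

Choose bases of $M_1,\dots,M_{e-1}$ and invert $p$. For $i\in J$ we have
\[
y_i=\bF\big(x_i-p^{-1}\bV x_{i-1}\big).
\]
Take out these factors $\bF$ and apply Lemma~\ref{lem elimination} to what remains. The composite $U_e\cdots U_1$ is $p^{-\#J}\pr\circ\bV^e|_{L_0}$, so
\[
\det\widetilde\Theta=p^{-f\cdot\#J}\,\Delta\,\prod_{i\in J}\det(\bF\colon M_i\to M_{i-1}).
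\]
By \eqref{eq divisors}, the $i$-th factor of the product has valuation $f_i$. Hence $v(\det\widetilde\Theta)=v(\Delta)-c$. The left side is $\ge0$, and it is $0$ exactly when $\Theta_\tau$ is invertible at $A$.
\end{proof}

\begin{thm}\label{th tau}
The polygon $\NP_\tau$ lies on or above $\ord_\tau$ and has the same endpoints. The two polygons meet at the abscissa $\gf(\tau)$ if and only if $\Ht(A)\ne0$.
\end{thm}

\begin{proof}
Let $0\le t\le N$ be an integer. By \eqref{eq divisors}, the map $\bigwedge^t\bV\colon\bigwedge^tM_{i-1}\to\bigwedge^tM_i$ is divisible by $p^{\max(t-f_i,0)}$. Composing over $i=1,\dots,e$, we see that
\[
\psi_t=p^{-\ord_\tau(t)}\,{\textstyle\bigwedge^t}\varphi
\]
maps $\bigwedge^tM_0$ to itself. By (S1) its smallest slope is $\NP_\tau(t)-\ord_\tau(t)$. By (S2) this number is $\ge0$, and it is $0$ exactly when $\psi_t$ is not nilpotent modulo $p$. The maps $\psi_0$ and $\psi_N$ are bijective, the latter by \eqref{eq divisors}. This proves the first assertion, which is Mazur's inequality.

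Now take $t=f$. Since $f_e=f$, the last map $\bigwedge^f\bV$ of the composite is not divided by any power of $p$, and modulo $p$ it takes values in $\bigwedge^f\Omega_e$. So $\psi_f$ modulo $p$ takes values in the line $\bigwedge^f\Omega_0$, which is spanned by $\epsilon=\epsilon_1\wedge\cdots\wedge\epsilon_f$. By the definition of $\Delta$,
\[
\psi_f(\epsilon)\equiv\sigma^{-e}(p^{-c}\Delta)\,\epsilon\pmod p .
\]
Thus $\psi_f$ fails to be nilpotent modulo $p$ exactly when $v(\Delta)=c$. Now apply Lemma~\ref{lem minor}.
\end{proof}

\begin{cor}\label{cor locus}
The section $\Ha$ is non-zero at $A$ if and only if $A$ is $\mu$-ordinary.
\end{cor}

\begin{proof}
If $A$ is $\mu$-ordinary, then no $\Ht$ vanishes at $A$, by \eqref{eq mu ord} and Th.~\ref{th tau}. Conversely, suppose that no $\Ht$ vanishes at $A$, and fix $\tau$. Both polygons depend only on $\go_\tau$. So Th.~\ref{th tau} shows that $\NP_\tau$ and $\ord_\tau$ agree at $0$, at $N$, and at $\gf(\tau')$ for every $\tau'\in\go_\tau$. Between consecutive points of this set $\ord_\tau$ is affine, and $\NP_\tau$ is convex, so $\NP_\tau\le\ord_\tau$. The opposite inequality is part of Th.~\ref{th tau}, and we conclude by \eqref{eq mu ord}.
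\end{proof}

For the last two properties we need the basic geometry of the compactifications at neat level and good reduction.

\begin{thm}[{Lan \cite[Ths.~6.4.1.1 and 7.2.4.1, Prop.~7.2.4.3]{Lan}}]\label{th lan}
\leavevmode
\begin{enumerate}
\item The minimal compactification $Sh^{\min}$ is projective and flat over $\cO_E\otimes\mathbf Z_{(p)}$, with geometrically normal fibers. It contains $Sh$ as a fiberwise dense open subscheme, and $\omega$ extends to an ample line bundle on it.
\item The complement of $Sh$ is a finite union of locally closed strata. These are smooth integral models of the Shimura varieties attached to the proper rational boundary components.
\item There is a smooth proper compactification $Sh^{\rm tor}$, in which $Sh$ is fiberwise dense, with a morphism $Sh^{\rm tor}\to Sh^{\min}$ extending the identity of $Sh$. The universal abelian scheme extends to a semi-abelian scheme over $Sh^{\rm tor}$, whose Hodge line bundle is the pullback of $\omega$.
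\end{enumerate}
\end{thm}

\begin{proof}[Proof of Th.~\ref{th main}]
By Lemma~\ref{lem functorial}, the section $\Ha$ of Def.~\ref{def hasse} lies in $H^0(sh,\omega^m)$. Property ($\mu$-Ha1) is Cor.~\ref{cor locus}. A change of level away from $p$, or a translation by an element of $\mathbf G(\mathbf A_f^p)$, pulls one universal isogeny class back to the other. So ($\mu$-Ha2) also follows from Lemma~\ref{lem functorial}.

For ($\mu$-Ha3), let $(a_w,b_w)$ be the signature at the real place $w$ of $F^+$, so that $\dim sh=\sum_wa_wb_w$. A proper rational boundary component has signatures $(a_w-t,b_w-t)$ for an integer $t$ with $1\le t\le\min(a_w,b_w)$ for all $w$. Its stratum in $sh^{\min}$ therefore has codimension
\[
\sum_w t\,(a_w+b_w-t).
\]
If every boundary stratum has codimension at least $2$, then $\Ha$ extends because $sh^{\min}$ is normal.

Otherwise the formula forces $F^+=\mathbf Q$ and signature $(1,1)$. In that case $\gf$ is constant, so $J$ is empty for both elements $\tau$ of $\cT$. They have the same $e$, and $m=p^e-1$. Lemma~\ref{lem elimination}, applied locally on $sh_k$, gives
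\[
\Ha=\det\big(\bV^e\colon\Omega\to\Omega^{(p^e)}\big).
\]
The right side is defined for any semi-abelian scheme in characteristic $p$, so $\Ha$ extends to $sh^{\rm tor}$. The map $sh^{\rm tor}\to sh^{\min}$ is a birational morphism of normal proper curves, hence an isomorphism. This proves ($\mu$-Ha3) in all cases.

Finally, let $\mathcal I$ be the ideal sheaf of $sh^{\min}$ in $Sh^{\min}$. Since $\omega$ is ample, Serre's vanishing theorem gives $H^1(Sh^{\min},\mathcal I\otimes\omega^{mj})=0$ for large $j$. For such $j$ the restriction map
\[
H^0(Sh^{\min},\omega^{mj})\longrightarrow H^0(sh^{\min},\omega^{mj})
\]
is surjective, so $(\Ha)^j$ lifts. This is ($\mu$-Ha4).
\end{proof}

\begin{thebibliography}{Nath}

\bibitem[Bij]{Bij} S. Bijakowski, \emph{Duality, refined partial Hasse invariants and the canonical filtration}, arXiv:1612.05078.

\bibitem[BH]{BH} S. Bijakowski and V. Hernandez, \emph{Groupes $p$-divisibles avec condition de Pappas--Rapoport et invariants de Hasse}, J. \'Ec. polytech. Math. \textbf{4} (2017), 935--972.

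\bibitem[Box]{Box} G. Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, arXiv:1507.05922.

\bibitem[Gol]{Gol} W. Goldring, \emph{Galois representations associated to holomorphic limits of discrete series}, Compos. Math. \textbf{150} (2014), 191--228.

\bibitem[GK]{GK} W. Goldring and J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019), 887--984.

\bibitem[GN]{GN} W. Goldring and M.-H. Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, J. Reine Angew. Math. \textbf{728} (2017), 137--151; arXiv:1305.6956.

\bibitem[Her]{Her} V. Hernandez, \emph{Invariants de Hasse $\mu$-ordinaires}, Ann. Inst. Fourier \textbf{68} (2018), 1519--1607.

\bibitem[Katz]{Katz} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

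\bibitem[KW]{KW} J.-S. Koskivirta and T. Wedhorn, \emph{Generalized $\mu$-ordinary Hasse invariants}, J. Algebra \textbf{502} (2018), 98--119.

\bibitem[Kot]{Kot} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem[Lan]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs \textbf{36}, Princeton University Press, 2013.

\bibitem[Moo]{Moo} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ec. Norm. Sup. \textbf{37} (2004), 223--269.

\bibitem[Nath]{Nath} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties}, arXiv:2612.42188.

\bibitem[Oda]{Oda} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ec. Norm. Sup. \textbf{2} (1969), 63--135.

\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. \textbf{103} (1996), 153--181.

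\bibitem[Sch]{Sch} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991), 385--395.

\bibitem[Wed]{Wed} T. Wedhorn, \emph{Ordinariness in good reductions of Shimura varieties of PEL-type}, Ann. Sci. \'Ec. Norm. Sup. \textbf{32} (1999), 575--618.

\end{thebibliography}

\end{document}
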